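\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\HH}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}\ }
\numberwithin{equation}{section}

\title{\textbf{Exact geometry of alternating links,\\ and its computation in quantum polynomial time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every hyperbolic alternating link, we give a formula for the lengths of closed geodesics in terms of signed counts of walks in a square complex read from the diagram. The formula determines the hyperbolic structure without solving any equations. It converges at a rate that is polynomial in the number of crossings, and so does a companion series for the volume. As a consequence, a quantum computer can find $N$ digits of the volume, and of all edge and crossing labels, of an alternating diagram with $n$ crossings in time polynomial in $n$ and $N$.
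\end{abstract}

\section{Introduction}

The purpose of this paper is to obtain the hyperbolic structure of an arbitrary hyperbolic alternating link from its diagram, by an exact formula and at polynomial cost. The formula is a limit of ratios of integers, each of which counts walks with signs (Theorem 2.2). It leads to a quantum algorithm that computes the structure and the volume to $N$ digits, in time polynomial in $N$ and the crossing number (Theorem 2.5).

Two questions motivated this work. The first is whether the hyperbolic structure can be found efficiently. Thurston's gluing equations \cite{Th}, and the region equations of Thistlethwaite and Tsvietkova \cite{TT}, have many solutions, of which one is wanted. In practice SnapPea \cite{We} finds it quickly by Newton's method, but there is no proof that it must. General elimination methods take exponential time. We know of no better proven bound for alternating links, classical or quantum, even for finding the volume to within an error of $1$.

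The second question was raised by Tsvietkova \cite{Ts}. For 2-bridge links, she expressed the tetrahedra shapes and the volume through one root of a polynomial built from the diagram (see also \cite{SW}), and she asked how to obtain exact shapes from the diagram beyond that family. We give an analytic answer for all alternating links. A limit takes the place of the root, so there is no choice of root to be made.

Previously, L\"uck and Schick \cite{LS} proved that volume is proportional to $L^2$-torsion. This gives a series for the volume \cite[Section 3.7]{Lu}, which converges at a rate that depends on the manifold in an unspecified way. Theorem 2.4 is that series, and only its rate is new. Lott \cite{Lo} recovered lengths of geodesics in closed manifolds from $L^2$-invariants summed over infinite conjugacy classes. Our length formula is different, in that it uses a single finite path.

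The idea is as follows. Apply discrete heat flow to a path in the universal cover. After a long time, only frequencies close to zero survive. In $\HH^3$, the energy that a long geodesic carries at these frequencies is proportional to its length. Waves of very low frequency travel far enough to average out the difference between the combinatorial and hyperbolic metrics. The averaging argument in Section 4 follows the Hilbert--Schmidt method used for quantum ergodicity by Le Masson and Sahlsten \cite{LMS}. The checkerboard surfaces make all the constants polynomial.

\section{Formulae from the diagram}

Let $D$ be a reduced alternating diagram, with $n$ crossings, of a hyperbolic link. Write its complement as $M=\Gamma\backslash\HH$, where $\HH=\HH^3$ and $\Gamma\subset G=PSL_2(\mathbb C)$. The letters $C,c$ denote positive universal constants, and \emph{$P$ denotes any quantity of the form $n^C$}. Their values may change from line to line. Recall that $\vol(M)\le Cn$.

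The checkerboard surfaces $B$ and $W$ cut $M$ into two topological ideal polyhedra, whose edges are the crossing arcs. The dual spine is the \emph{Dehn complex} $X$. It has two vertices, an edge for each region of $D$, and a square for each crossing. A Wirtinger meridian is a loop of two edges in $X$.

The universal cover $Y$ of $X$ is a CAT(0) square complex (\cite[Chapter II.5]{BH}, \cite{Wi}). Its hyperplanes are cut out by the lifts of $B$ and $W$, which we call black and white \emph{walls}. Each hyperplane is a tree, and two hyperplanes share at most one square. The edge distance between two vertices is the number of walls separating them. We identify the vertices of $Y$ with the lifted polyhedra.

Let $C_i$ be the Hilbert space of square-summable $i$-chains of $Y$, with boundary maps $\partial_i$. Put
\[
\Delta_0=\partial_1\partial_1^*,\qquad
\Delta_1=\partial_1^*\partial_1+\partial_2\partial_2^*,\qquad
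\Delta_2=\partial_2^*\partial_2,\qquad
T_i=1-\frac{\Delta_i}{8n},\qquad T=T_1 .
\]
The absolute row sums of $\Delta_i$ are at most $8n$, so $0\le T_i\le1$. We write $\|\cdot\|$ for Hilbert and operator norms, and $|z|_1$ for the $\ell^1$ norm of a chain.

\st{Lemma 2.1.} \emph{A finite real $1$-cycle $z$ in $Y$ bounds a unique finite $2$-chain $s$, and $\|s\|\le|z|_1$. If $z$ is integral, then $|s|_1\le|z|_1^2$.}

\st{Proof.} Existence and uniqueness hold because $Y$ is contractible and 2-dimensional. On a hyperplane $\Sigma$, the chain $s$ is a flow on a tree, whose sources are the coefficients of $z$ on the edges dual to $\Sigma$. So its values there are bounded by the mass $a(\Sigma)$ of $z$ on those edges. A square is determined by its black and white hyperplanes $\Sigma,\Sigma'$. Hence $\|s\|^2\le\sum a(\Sigma)a(\Sigma')\le|z|_1^2$. For integral chains, $|s|_1\le\|s\|^2$. $\Box$

\medskip
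For a based edge loop $g$ in $X$, let $[g]\in C_1$ be its lift from a fixed vertex. Let $\ell(g)$ be its real translation length in $\HH$. Fix a sufficiently large universal integer $A$, and define
\[
E_j(g)=\big\|T^m[g^k]\big\|^2,\qquad\text{where } k=j^A,\quad m=k^A .
\]
The integer $(8n)^{2m}E_j(g)$ is a signed count of walks in $Y$ that begin and end on the lifted path.

\st{Theorem 2.2.} \emph{For every $D$ and every $j\ge n$ there is a number $\kappa_j\ge j^{-C}$ such that
\[
\big|E_j(g)/\kappa_j-\ell(g)\big|\le 1/j
\]
for all loops $g$ with at most $10j$ edges. If $a,b$ are non-commuting Wirtinger meridians, then}
\begin{equation}\label{length}
\ell(g)=\log4\cdot\frac{E_j(g)}{E_j(a^{2j}b)-E_j(a^jb)}+O\Big(\frac{1+\ell(g)}j\Big)
\end{equation}
\emph{for all such $g$ and $j\ge\max(n,C)$, with a universal implied constant.}

\medskip
Each cusp point $\xi\in\partial\HH$ has a meridian $\mu_\xi$, which we represent by a matrix of trace $2$. For $\xi\ne\eta$, write the trace of $\mu_\xi\mu_\eta$ as $2+z$. Then $|z|\ge1$ by Shimizu's lemma. The number $\delta(\xi,\eta)=\log|z|$ is the distance between the horospheres at $\xi$ and $\eta$ on which the meridians have length $1$. Since $\mu_\xi^j\mu_\eta$ has trace $2+jz$,
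\begin{equation}\label{delta}
\ell(\mu_\xi^j\mu_\eta)=2\delta(\xi,\eta)+2\log j+O(1/j).
\end{equation}
In particular, $\ell(a^{2j}b)-\ell(a^jb)=\log4+O(1/j)$. So \eqref{length} follows from the first assertion of the theorem.

\st{Remark 2.3.} Formulae \eqref{length} and \eqref{delta} give all intercusp distances. These determine the configuration of cusp points up to isometry, and hence the hyperbolic structure. For instance, the crossing label of \cite{TT} at an arc from $\xi$ to $\eta$ has modulus $e^{-\delta(\xi,\eta)}$. For an ideal tetrahedron with cusp vertices $\xi_1,\dots,\xi_4$, put $\delta_{ij}=\delta(\xi_i,\xi_j)$. Its shape is that of the Euclidean triangle with sides
\[
e^{(\delta_{12}+\delta_{34})/2},\qquad e^{(\delta_{13}+\delta_{24})/2},\qquad e^{(\delta_{14}+\delta_{23})/2}.
\]

For a $\Gamma$-equivariant operator, $\tr$ denotes the von Neumann trace, that is, the sum or integral of the diagonal over a fundamental domain.

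\st{Theorem 2.4.} \emph{For every $J\ge1$,}
\[
\Big|\vol(M)-3\pi\Big((n-2)\log8n-\sum_{m=1}^J\frac{\tr T_2^m-\tr T_0^m}m\Big)\Big|\le n^CJ^{-1/3}.
\]

\st{Theorem 2.5.} \emph{There is a quantum algorithm which, given $D$ and $N$, runs in time polynomial in $n$ and $N$ and outputs the following to within $2^{-N}$, with probability at least $2/3$: the holonomy matrices of the Wirtinger generators for the complete structure (up to a common conjugation), all edge and crossing labels, and $\vol(M)$.}

\section{Comparing the diagram with the hyperbolic metric}

Let $M_0$ be $M$ minus the cusp neighborhoods whose shortest boundary translation has length $1/10$. Let $\HH_0\subset\HH$ be its preimage, with path metric $d_0$.

\st{Proposition 3.1.} \emph{(i) The injectivity radius of $M$ is at least $1/P$ on $M_0$. The diameter of $M_0$ and the lengths of the meridians on $\partial M_0$ are at most $P$.}

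\emph{(ii) There is an equivariant $P$-Lipschitz map $\Phi:(\HH_0,d_0)\to Y$.}

\emph{(iii) There is an equivariant map $q$ from the $1$-skeleton of $Y$ to $\HH_0$ that takes edges to paths of length at most $P$. For each polyhedron $v$, the point $\Phi q(v)$ is within $2$ of $v$, and $q(v)$ is within $d_0$-distance $P$ of the horosphere at each ideal vertex of $v$.}

\st{Proof.} The checkerboard surfaces and the crossing arcs are essential \cite{MT,TT}. Straighten ideal triangulations of $B$ and $W$. This is a proper homotopy to singular surfaces of area at most $2\pi n$.

Let $\mathcal T_B,\mathcal T_W$ be the trees dual to the black and white walls. The vertex set of $Y$ embeds isometrically in their product, with the sum metric. Suppose that a wall lies on the axis of $g\in\Gamma$ in one of the trees. A curve in $\HH_0$ that follows a $g$-orbit at bounded distance passes from one side of the wall to the other, and leaves every bounded neighborhood of it. By invariance of intersection numbers mod $2$, the curve meets the straightened wall.

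\emph{Short geodesics.} Let $g$ be the core of a Margulis tube of radius $R$. It has unbounded orbits in $Y$, so it has an axis in one of the trees. Take a wall on that axis. Its straightening meets every orbit of pure translation in the lifted tube, so its part in the tube projects onto a meridian disk. This projection does not increase area. No nontrivial power of $g$ preserves the wall, and so
\[
2\pi(\cosh R-1)\le2\pi n .
\]
Since $R\ge\frac12\log(1/\ell(g))-C$ (see \cite{BM}), we obtain $\ell(g)\ge1/P$. This bounds the injectivity radius. The volume bound then bounds the diameter of $M_0$, and the area and diameter of each boundary torus.

\emph{Translation lengths.} A loop of length $l$ in $M_0$ is homotopic to a polygon with $P(l+1)$ short geodesic sides, whose vertices may be chosen at random in balls of radius $1/P$. By the area bound, the expected number of intersections with the straightened surfaces is at most $P(l+1)$. So $P(l+1)$ bounds the translation length of the loop in each tree.

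\emph{Cusps.} Let $\mathbb Z^2$ be a cusp subgroup, with meridian $\mu$. In each tree, $\mu$ moves a polyhedron incident to the cusp across one edge. It cannot invert that edge. Otherwise $\mu^2$ and the boundary slope would generate a rank two abelian subgroup of a wall stabilizer, which is a free group. So $\mu$ translates by $1$ along an axis in each tree.

Translation along these two axes defines a homomorphism $\mathbb Z^2\to\mathbb Z^2$. It is injective, since orbits in $Y$ are unbounded. As a linear map from the horosphere, it has norm at most $P$. The cusp lattice has area at most $P$. Therefore the inverse has norm at most $P$, and the image has index at most $P$. We conclude that
\begin{equation}\label{cusp}
|h|\le P\,d_Y(y,hy)\qquad(h\in\mathbb Z^2,\ y\in Y),
\end{equation}
where $|h|$ is horospherical length. This completes (i). We also conclude that the vertices of $Y$ are $P$-dense in the product of the two axes.

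\emph{The map $\Phi$.} Fix $o$ on this horosphere. Let $\mathcal A$ consist of $\mu$ and all $g$ with $d_0(o,go)\le2\operatorname{diam}M_0+1$. The elements of $\mathcal A$ and their pairwise products have translation lengths at most $P$ in each tree. If two tree isometries have disjoint minimal sets, their product translates by at least twice the distance between those sets. So the subtrees $\{x:d(x,gx)\le P\}$, $g\in\mathcal A$, meet pairwise, and thus have a common point.

That point is within $P$ of the axis of $\mu$. By the density above, some vertex $v_0$ of $Y$ is moved at most $P$ by all of $\mathcal A$. Therefore
\[
d_Y(v_0,gv_0)\le P(1+d_0(o,go))\qquad(g\in\Gamma).
\]
Let $\Phi(x)$ be the barycenter of the points $gv_0$, with weights proportional to $e^{-3d_0(x,go)}$. There are at most $Pe^{2r}$ orbit points within distance $r$ of $x$, so the weighted mean of $d_0(x,go)$ is at most $P$. The logarithms of the weights are $6$-Lipschitz. Hence the measure varies $P$-Lipschitz in the $L^1$ transport metric. Barycenters in a CAT(0) space are $1$-Lipschitz for that metric \cite{St}, which proves (ii).

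\emph{The map $q$.} By \eqref{cusp}, two points on one horosphere are $P$-close if their images under $\Phi$ are $P$-close. Let $\sigma$ be a square of $Y$, dual to a crossing arc from $\xi$ to $\eta\ne\xi$. Smooth $\Phi$ over the middle of $\sigma$. By the coarea formula, some regular value there has a preimage of length at most $P$, with at most $P$ endpoints.

The map $\Phi$ is equivariantly homotopic to the collapse onto the spine. So this preimage is homologous to the crossing arc in $H_1(\HH_0,\partial\HH_0;\mathbb Z/2)$. It therefore contains a sequence of arcs leading from the horosphere at $\xi$ to the one at $\eta$, in which each arc begins on the horosphere where the previous one ends. Each of these gaps has length at most $P$. We obtain two points of $\Phi^{-1}(\sigma)$, on the horospheres at $\xi$ and $\eta$, at $d_0$-distance at most $P$.

The $2n$ edges of a polyhedron $v$ form a connected graph. Hence all the points just constructed for squares at $v$ are mutually $P$-close. Let $q(v)$ be one of them, with all choices made equivariantly. Adjacent vertices share a square, so $q$ extends over the edges as required. $\Box$

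\medskip
Define the \emph{height} of $x\in\HH$ by $t(x)=\exp d(x,\HH_0)$. The set $\{t\ge h\}$ has volume at most $Cn/h^2$ in $M$. The unit ball about $x$ covers each point of $M$ at most $Pt(x)^2$ times. If two points are joined by a path of length $l$ in $\HH_0$, then the geodesic between them has height at most $C(l+1)$.

\section{Forms of low frequency}

For equivariant operators, put $\|S\|_2^2=\tr S^*S$. We use the standard properties $\|S^*\|_2=\|S\|_2$, $\|RS\|_2\le\|R\|\|S\|_2$ and $|\tr RS|\le\|R\|_2\|S\|_2$.

For $s\le1/2$, let $Q_s$ be the spectral projection of the Hodge Laplacian of $\HH$ onto $[0,s^2]$, acting on $1$-forms or $2$-forms. We recall its description on $1$-forms \cite{CH}.

The spectrum on functions and on exact $1$-forms is $[1,\infty)$. On coclosed $1$-forms, $\operatorname{curl}=*d$ has continuous spectrum $\mathbb R$. It decomposes the representation of $G$ without multiplicity, so every $G$-equivariant bounded operator on these forms is a function of $\operatorname{curl}$. The spectral kernel at $\nu\in\mathbb R$ is
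\[
K_\nu(x,x')=c\,(1+\nu^2)\int_{\partial\HH}(t_\xi^{i\nu}dz_\xi)(x)\otimes\overline{(t_\xi^{i\nu}dz_\xi)(x')}\,d\xi .
\]
Here $(z_\xi,t_\xi)$ are upper half-space coordinates with $\xi$ at infinity and a fixed origin at $(0,1)$, and $d\xi$ is visual measure from that origin. Thus $Q_s=\int_{-s}^sK_\nu\,d\nu$. With $\Xi(l)=l/\sinh l$, the formula gives
\begin{equation}\label{kernel}
|K_\nu(x,x')|\le C\,\Xi(d(x,x')),\qquad |K_\nu-K_0|\le C|\nu|\qquad(|\nu|\le1).
\end{equation}

Let $\sigma$ be a geodesic segment of length $l$ from the origin, at angle $\phi$ to the direction of $\xi$. Then $|\int_\sigma dz_\xi|=\sin\phi/(\coth l-\cos\phi)$. Squaring and integrating over the sphere gives
\begin{equation}\label{segment}
\int_\sigma\int_\sigma K_0=c_0(l\coth l-1),\qquad c_0>0 .
\end{equation}

The next lemma says that at low frequency, a $\Gamma$-invariant kernel is almost $G$-invariant.

\st{Lemma 4.1.} \emph{There is a universal $\theta\in(0,\frac12)$ with the following property. Let $\Lambda\le\frac12$, and let $S$ be a $\Gamma$-equivariant operator on $1$-forms with $0\le S\le Q_\Lambda$. Then there is $\kappa\ge(\tr S)/P$ such that the kernel of $S$ satisfies
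\[
|S(\zeta,\zeta')-\kappa K_0(\zeta,\zeta')|\le(nh)^C\Lambda^{1+\theta}
\]
for unit tangent vectors $\zeta,\zeta'$ at any points $x,x'$ with $t(x),\,t(x'),\,d(x,x')\le h$.}

\st{Proof.} In this proof, $P$ stands for $(nh)^C$. The average $\bar S$ of $g^{-1}Sg$ over $\Gamma\backslash G$ is $G$-equivariant. So $\bar S=f(\operatorname{curl})$, where $0\le f\le1$ and $f$ is supported in $[-\Lambda,\Lambda]$. Put $\kappa=\int f\le2\Lambda$. Taking traces gives the lower bound on $\kappa$, and \eqref{kernel} gives $\bar S=\kappa K_0+O(\Lambda^2)$.

Let $\psi,\psi'$ be the $L^2$ forms that represent $\omega\mapsto(Q_\Lambda\omega)(\zeta)$ and $\omega\mapsto(Q_\Lambda\omega)(\zeta')$. Then $S(\zeta,\zeta')=\langle S\psi',\psi\rangle$. The norms of $\psi$ and of its derivative in $\zeta$ are at most $C\sqrt\Lambda$, and $\|S\|_2\le P\sqrt\Lambda$. Put
\[
\chi(g)=|\langle g\psi,\psi\rangle|,\qquad\chi'(g)=|\langle g\psi',\psi'\rangle|,\qquad l=d(x,x').
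\]
We give one estimate for small $l$ and one for large $l$.

\emph{Small $l$.} Let $F(g)=S(g\zeta,g\zeta')$, a function on $\Gamma\backslash G$ with mean $\bar S(\zeta,\zeta')$. Take a bump of integral $1$ and radius $\rho$ at the identity, with distances in $G$ measured on frames at $x$. Averaging $F$ against it changes $F(1)$ by at most $C\Lambda\rho e^l$.

Let $a$ be this bump on $\Gamma\backslash G$, minus its mean. Let $R$ be the operator $\omega\mapsto\int_Ga(g)\langle\omega,g\psi\rangle g\psi'\,dg$. Then
\[
\int_{\Gamma\backslash G}aF=\tr SR,\qquad
\|R\|_2^2\le\int_G|\langle a(\cdot\,g),a\rangle|\,\chi(g)\chi'(g)\,dg .
\]
The first nonzero eigenvalue of $M$ is at least $c/\vol(M)^2$ \cite{DR}. The only nontrivial, non-tempered irreducible unitary representations of $G$ are the spherical complementary series. So the matrix coefficient bound of \cite{CHH}, summed over types of the stabilizer of $x$, gives
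\[
|\langle a(\cdot\,g),a\rangle|\le P\rho^{-C}\,\Xi(d(x,gx))^{1/P}.
\]
We also have $\chi(g)\le C\Lambda\,\Xi(d(x,gx))$, $\int_G\Xi^{2+2/P}\le P$ and $\int_G\chi'^2\le C\Lambda$. By Cauchy--Schwarz, $\|R\|_2^2\le P\rho^{-C}\Lambda^{3/2}$. Hence
\begin{equation}\label{near}
|S(\zeta,\zeta')-\kappa K_0(\zeta,\zeta')|\le P\Lambda\,(\rho e^l+\rho^{-C}\Lambda^{1/4}).
\end{equation}

\emph{Large $l$.} Now use the operator $R\omega=\sum_{g\in\Gamma}\langle\omega,g\psi\rangle g\psi'$. Then
\[
S(\zeta,\zeta')=\tr SR,\qquad \|R\|_2^2\le\sum_\Gamma\chi\chi' .
\]
For an integer $r\ge0$, let $a_r$ be $e^r$ times the maximum of the kernel of $Q_\Lambda$ at distances in $[r,r+1]$. By \eqref{kernel}, $a_r\le C\Lambda(1+r)$. The norm of the kernel is radial. The kernel and its Laplacian have squared $L^2$ norm at most $C\Lambda$ in one variable. So the local Sobolev inequality gives $\sum a_r^2\le C\Lambda$. The orbits of $x$ and $x'$ are $1/P$-separated, and therefore $\sum\chi^2$ and $\sum\chi'^2$ are at most $P\Lambda$.

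The bisector of $[x,x']$ divides $\Gamma$ into three classes.

First, suppose that $gx$ is on the side of $x'$. That half-space meets the $r$th shell about $x$ in volume at most $Ce^{2r-l}$. So $\sum\chi^2\le P\Lambda e^{-l}$ over this class.

Second, suppose that $gx'$ is on the side of $x$. The same bound then holds for $\sum\chi'^2$.

In the remaining case, $g[x,x']$ crosses the bisector, so $gx$ is within $l$ of it. That neighborhood meets the $r$th shell in volume at most $Ce^{r+3l}$. So over this class,
\[
\sum\chi^2\le P\sum_ra_r^2\min(1,e^{3l-r})\le P\Lambda^2 .
\]
Applying Cauchy--Schwarz to each class, we find
\begin{equation}\label{far}
|S(\zeta,\zeta')|\le P\Lambda\,(e^{-l/4}+\Lambda^{1/4}).
\end{equation}
The same bound holds for $\kappa K_0$, by \eqref{kernel}.

Finally, fix a small universal $\epsilon>0$. If $e^l\le\Lambda^{-\epsilon}$, use \eqref{near} with $\rho=\Lambda^{2\epsilon}$. Otherwise use \eqref{far}. $\Box$

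\section{Exact lengths and volume}

Let $m$ exceed a large power of $n$, and put
\[
\lambda=\sqrt{4n/m},\qquad\Theta=\tr T^{2m}.
\]
The sign $\lesssim$ hides a factor $(n\log m)^C$. For every edge $e$ we have $\|T^me\|^2\le\Theta$. Since $x(1-x/8n)^{2m}\le\lambda^2$ on $[0,8n]$,
\begin{equation}\label{closed}
\|T^m\partial_2\|\le\lambda,\qquad\|T^m\partial_1^*\|\le\lambda .
\end{equation}

\st{Lemma 5.1.} $\Theta\ge\lambda/P$.

\st{Proof.} Regard the path $q(e)$ as a current. Define an operator $\omega$ from $C_1$ to $L^2$ forms by $\omega e=Q_s\,q(e)$. We have
\[
\|\omega\|\le P,\qquad\|\omega\|_2\le P\sqrt s,\qquad\|\omega\partial_2\|_2\le Ps^{3/2}.
\]
The first bound is the local Sobolev inequality on the range of $Q_s$, since a unit ball contains total edge length at most $P$. The second is \eqref{kernel}. For the third, a loop bounds a cone whose area is at most its length. Apply Stokes' theorem, noting that $d$ contributes a factor $s$.

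Let $\Pi=1-\partial_1^*\Delta_0^{-1}\partial_1$ be the projection onto cycles. Here $\|\Delta_0^{-1}\|\le P$ by Kesten's theorem. Indeed, for $a,b$ as in Theorem 2.2, the elements $a^2,b^2$ generate a free group by ping-pong, because $4|z|\ge4$.

Take $g=a^{10}b$, so that $\ell(g)\ge1$. Replace the path $q[g^k]$ by a geodesic, and apply Stokes' theorem, \eqref{kernel} and \eqref{segment}. For $k\ge2$ and $s\le(nk)^{-C}$, this gives
\[
c\sqrt{sk}\le\|\omega[g^k]\|\le22k\|\omega\Pi\|_2+P\sqrt s .
\]
Taking $k$ to be a large power of $n$, we get $\|\omega\Pi\|_2\ge\sqrt s/P$ for all $s\le1/P$.

Let $E$ be the spectral projection of $\Delta_1$ onto $[0,\lambda^2]$. Then $\Pi(1-E)=\partial_2\partial_2^*\Delta_1^{-1}(1-E)$, and so $\|\omega\Pi(1-E)\|_2\le Ps^{3/2}/\lambda$. For a suitable $s=\lambda/P$, this is at most half of $\|\omega\Pi\|_2$. Thus $\sqrt s/P\le\|\omega\Pi E\|_2\le P\|E\|_2$. Finally, $T^{2m}\ge E/4$. $\Box$

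\medskip
We now pass from $Y$ to $\HH$. An equivariant $C_1$-valued form $\beta$ on $\HH$ has scalar components $\beta_e$. It defines an operator $e\mapsto\beta_e$, for which $\|\beta\|_2^2=\int_M|\beta|^2$. We apply $Q_s$ and the Hodge decomposition to each component. If $\beta$ is supported over $U\subset M$, then \eqref{kernel} gives
\begin{equation}\label{support}
\|Q_s\beta\|_2\le\|Q_s1_U\|_2\,\|\beta\|\le C\sqrt{s\vol U}\,\|\beta\| .
\end{equation}
For a form in the range of $Q_s$, the local Sobolev inequality gives $|\beta(x)|\le Pt(x)\|\beta\|_2$.

\st{Lemma 5.2.} \emph{Let $\lambda\le\Lambda\le\frac12$. There are an equivariant $C_1$-valued $1$-form $\beta=Q_\Lambda\beta$ with $\|\beta\|\lesssim1$, and equivariant vectors $w(v)\in C_1$ with $\|w(v)\|\lesssim\sqrt\Theta$, such that the following holds. Let $z$ be an edge path from $v$ to $v'$, and let $\sigma$ be a path from $q(v)$ to $q(v')$. If both lengths and the height of $\sigma$ are at most $h$, then}
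\[
\Big\|T^mz-\int_\sigma\beta-w(v')+w(v)\Big\|\lesssim h^C\lambda/\sqrt\Lambda .
\]

\st{Proof.} \emph{A chain-valued form.} For $x\in\HH$, take the nearest point of $\HH_0$, apply $\Phi$, and let $p(x)$ be a nearest vertex. Let $[v,v']$ be a shortest edge path from $v$ to $v'$. Make these choices measurably and equivariantly. By Proposition 3.1, $[p(x),p(y)]$ has at most $Pt(x)$ edges when $d(x,y)\le2$.

Let $\varphi(x,y)\ge0$ be a smooth radial kernel of integral $1$, supported in $d(x,y)\le1$. Define
\[
I(x)=\iint\varphi(x,y)\,d_x\varphi(x,y')\,[p(y),p(y')]\,dy\,dy',\qquad
\nu_x=\int\varphi(x,y)\,p(y)\,dy .
\]
Since $\int d_x\varphi(x,y)\,dy=0$, we have $\partial_1I=d\nu$. For the same reason, $dI=\partial_2I'$, where
\[
I'(x)=\iiint\varphi(x,y_0)\,d_x\varphi(x,y_1)\wedge d_x\varphi(x,y_2)\;s(y_0,y_1,y_2)\,dy_0\,dy_1\,dy_2
\]
and $s(y_0,y_1,y_2)$ fills the triangle of chosen paths between the $p(y_i)$.

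Pointwise, $I$ and $\nabla I$ have $\ell^1$ norm at most $Pt$ and $\ell^2$ norm at most $P\sqrt t$. By Lemma 2.1, $I'$ has $\ell^1$ norm at most $Pt^2$ and $\ell^2$ norm at most $Pt$. Put $\alpha=T^mI$. By \eqref{closed},
\[
|\alpha|+|\nabla\alpha|\le P\min(t\sqrt\Theta,\sqrt t),\qquad|d\alpha|\le P\min(\lambda t,\sqrt t).
\]
The layer $U_i=\{2^i\le t<2^{i+1}\}$ has volume at most $Cn4^{-i}$ in $M$. Summing over the layers and using Lemma 5.1, we get
\[
\|\alpha\|_2\lesssim\sqrt\Theta,\qquad\|d\alpha\|_2\lesssim\lambda .
\]

\emph{Operator norms.} Suppose that an equivariant form is supported over $U$ and has pointwise $\ell^1$ norm at most $b$. By unfolding, each component has $L^1$ norm at most $b\vol U$. Schur's test bounds the operator norm by $b\sqrt{\vol U}$. Applying this to $I$, $dI$ and $I'$ on each layer, we find
\[
\|1_{U_i}\alpha\|\le P,\qquad\|1_{U_i}d\alpha\|\le P\min(1,2^i\lambda).
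\]
By \eqref{support},
\begin{equation}\label{lowcurl}
\|Q_s\,d\alpha\|_2\le P\sqrt s\sum_i\min(2^{-i},\lambda)\lesssim\lambda\sqrt s .
\end{equation}
Set $\beta=Q_\Lambda(1_{\{t\le1/\lambda\}}\alpha)$. The same bounds give $\|\beta\|\lesssim1$ and $\|Q_\Lambda\alpha-\beta\|_2\lesssim\lambda$.

\emph{The other frequencies.} Write $\alpha=du+Q_\Lambda\alpha+\alpha'$, where $\alpha'$ is coclosed and $\|u\|_2\le\|\alpha\|_2$. Split $\alpha'$ into dyadic frequency ranges $s\ge\Lambda$. By \eqref{lowcurl} and the bound on $\|d\alpha\|_2$,
\[
\|\alpha'\|_2^2\lesssim\lambda^2+\sum_s s^{-2}\lambda^2s\lesssim\lambda^2/\Lambda .
\]
Apply interior elliptic estimates on unit balls to the equations
\[
\Delta u=d^*\alpha,\qquad d\alpha'=d\alpha-Q_\Lambda d\alpha,\qquad d^*\alpha'=0 .
\]
They give $|u|\lesssim\sqrt\Theta$ on $\HH_0$, and $|\alpha-du-\beta|\lesssim t\lambda/\sqrt\Lambda$ everywhere.

\emph{Comparison of paths.} The chain $b(v)=\int\varphi(q(v),y)[v,p(y)]\,dy$ has boundary $\nu_{q(v)}-v$ and $\ell^1$ norm at most $P$. So
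\[
z+b(v')-b(v)-\int_\sigma I
\]
is a cycle, of $\ell^1$ norm at most $Ph^2$. By Lemma 2.1 and \eqref{closed}, its image under $T^m$ has norm at most $Ph^2\lambda$. The lemma follows with $w(v)=u(q(v))-T^mb(v)$. $\Box$

\medskip
Apply Lemma 5.2 to an edge $e$, with $\sigma=q(e)$. Take the inner product with $T^me$, and sum over the orbits of edges. The terms involving $w$ add up to $\sum_v\langle T^m\partial_1^*v,w(v)\rangle$, summed over the two orbits of vertices. By \eqref{closed}, this is $\lesssim\lambda\sqrt\Theta$. Dividing by $\sqrt\Theta$, we obtain
\begin{equation}\label{theta}
\sqrt\Theta\lesssim\|\beta\|_2+\lambda/\sqrt\Lambda .
\end{equation}
By \eqref{support}, $\|\beta\|_2\lesssim\sqrt\Lambda$. The choice $\Lambda=\lambda$ therefore shows that
\begin{equation}\label{decay}
\Theta\lesssim\lambda .
\end{equation}

\st{Proof of Theorem 2.4.} By \eqref{decay}, $\tr T^m\le Pm^{-1/3}$ for all $m\ge1$. In particular, $\Delta_1$ has no kernel. Neither has $\Delta_0$, since $Y$ is infinite, nor $\Delta_2$, since $X$ has Euler characteristic $0$. Hence $\tr T_0^m+\tr T_2^m=\tr T^m$.

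The $L^2$-torsion of $M_0$ equals $-\vol(M)/6\pi$ \cite{LS}. Since $M_0$ collapses to $X$, this says that
\[
\vol(M)=3\pi(\tr\log\Delta_2-\tr\log\Delta_0).
\]
Expand $\log\Delta_i=\log8n-\sum_mT_i^m/m$, and bound the tail by $P\sum_{m>J}m^{-4/3}$. $\Box$

\st{Proof of Theorem 2.2.} Take $\Lambda=\lambda^{1-\theta/2}$. Then $\Lambda^{1+\theta}$ and $\lambda^2/\Lambda$ are both at most $\lambda^{1+\theta/4}$. Since $m$ exceeds a large power of $n$, Lemma 5.1 and \eqref{theta} give $\|\beta\|_2^2\gtrsim\lambda$.

The operator $\beta\beta^*$ has kernel $\langle\beta(\zeta),\beta(\zeta')\rangle$. Apply Lemma 4.1 to $\beta\beta^*/\|\beta\|^2$, and integrate using \eqref{segment}. We obtain a number $\kappa\gtrsim\lambda$ such that
\[
\Big|\,\Big\|\int_\sigma\beta\Big\|^2-\kappa\,(l\coth l-1)\Big|\lesssim h^C\lambda^{1+\theta/4}
\]
for every geodesic $\sigma$ of length $l\le h$ and height at most $h$.

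Let $z=[g^k]$, and let $\sigma$ be the geodesic between the images of its endpoints under $q$. We may take $h=Pjk$. We claim that
\[
|l-k\ell(g)|\le Pj+C\log k .
\]
If $g$ is loxodromic, then $\ell(g)\ge1/P$ and $g$ moves the initial point at most $Pj$. So that point is within $Pj$ of the axis, and the claim follows. If $g$ is parabolic or trivial, then $l\le Pj+2\log k$.

By Lemma 5.2 and \eqref{decay},
\[
\Big|\frac{\|T^mz\|}{\sqrt{\kappa k}}-\sqrt{\ell(g)}\Big|\lesssim\sqrt{j/k}+(jk)^C\lambda^{\theta/8}.
\]
Recall that $n\le j$, $\ell(g)\le Pj$, $k=j^A$ and $m=k^A$. The constants so far do not depend on $A$. For $A$ large, squaring gives the theorem with $\kappa_j=\kappa k$. $\Box$

\section{Computation in polynomial time}

We prove Theorem 2.5 in three steps. The first finds a few digits of any intercusp distance, and is the only quantum step. The second uses these distances to list all short relations in $\Gamma$. The third applies Newton's method to those relations.

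\st{Lemma 6.1.} \emph{Given words for the meridians at distinct cusp points $\xi,\eta$, a quantum computer can find $\delta(\xi,\eta)$ to within $\epsilon$, in time polynomial in $n$, $1/\epsilon$ and the word lengths.}

\st{Proof.} We first give the cells of $Y$ unique names. Suppose that we have a shortest edge path from the base vertex to $v$, and an edge $e$ at $v$. Slide $e$ backwards along the path across squares, for as long as possible. The carrier of a hyperplane is convex. So the wall of $e$ crosses the path if and only if the sliding edge eventually coincides with an edge of the path. In that case we cancel the two edges, and otherwise we append $e$. Either way, we obtain a shortest path to the other end of $e$.

Distances in $Y$ can thus be computed in polynomial time. Name $v$ by the route to the base vertex that always takes the lowest-numbered edge decreasing the distance. This solves the word problem. It also decides whether two cusp points coincide, since then their meridians commute.

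With these names, $T$ is a symmetric matrix of norm at most $1$, and the nonzero entries of any row can be listed in polynomial time. Restrict it to a ball large enough to contain all the walks under consideration. For such a matrix, phase estimation finds any entry of $T^{2m}$ to within $\epsilon'$, in time polynomial in $m$, $1/\epsilon'$ and the length of the names \cite{JW}. The number $E_j(g)$ is a signed sum of polynomially many such entries, and $\kappa_j\ge j^{-C}$. Now apply \eqref{length} and \eqref{delta}. Repetition makes the probability of error exponentially small. $\Box$

\medskip
By the \emph{hull} of a polyhedron we mean the convex hull of its ideal vertices. Put any cusp point at infinity, with its horosphere in $\partial\HH_0$ at Euclidean height $1$. By Proposition 3.1(iii), the finite vertices of each polyhedron form a set of diameter at most $P$. So the convex hull of those vertices has height at most $P$ in that horoball.

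Let $h$ be a much larger power of $n$. Let $\HH_h$ be the complement of the horoballs in which meridians are shorter than $1/h$. For each polyhedron and each ordered pair of its distinct vertices, consider the segment of the joining geodesic that lies in $\HH_h$. Place \emph{marks} on this segment at unit spacing, starting from its first end. A mark is recorded by its polyhedron, its pair of vertices and its position.

There are at most $P$ orbits of marks, and at most $P$ marks in any ball of bounded radius. By Proposition 3.1, polyhedra with nearby marks are within $P$ of each other in $Y$. Every point of a hull that lies in $\HH_h$ is within $5$ of a mark of that polyhedron.

In the hyperboloid model, a mark is a positive combination of two light-cone vectors. The products of these vectors are $-2e^{\delta(\xi,\eta)}$ or $0$. So the hyperbolic cosine of the distance between two marks is a sum of at most four nonnegative terms. Lemma 6.1 therefore gives this distance to within any $1/P$. When we test a distance against a threshold below, we accept all pairs under it and none that exceed it by more than $1$.

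\st{Lemma 6.2.} \emph{The marks are $5$-dense in $\HH_h$. Using Lemma 6.1, one can list in polynomial time the $\Gamma$-orbits of all pairs of marks at distance at most $r=1000$.}

\st{Proof.} By induction on skeleta, construct a proper equivariant map $f:\HH\to\HH$ that sends each crossing arc, face and polyhedron into the convex hull of its ideal vertices. We may arrange that high in each cusp, $f(z,t)=(F(z),t)$, where $F$ commutes with the cusp translations. Then $f$ has degree $1$. So the hulls cover $\HH$, which proves density.

Let $y$ be a mark, and let $\xi$ be an end of its geodesic. We first find a set of marks $\mathcal C(y)$ that is $5$-dense in $B(y,r+1)\cap\HH_h$.

Let $V$ be the open $(r+2)$-neighborhood of the ray $[y,\xi)$. The map $F$ moves points a bounded distance. So all preimages of a sufficiently high point of the ray lie in one component of $f^{-1}(V)$. This component has degree $1$, and maps onto $V$. Hence each $x\in B(y,r+1)\cap\HH_h$ lies in the hull of the last member of a chain of adjacent polyhedra meeting this component. We may assume that the first member of the chain has vertex $\xi$, and that the others do not. By the height bound, each member has a mark within $4r$ of a mark on the geodesic of $y$.

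There are at most $P$ polyhedra with this last property. Those with vertex $\xi$ can be listed by trying cusp translations of length at most $P$. Starting from them, search through adjacent polyhedra having the property. Let $\mathcal C(y)$ consist of the marks found within $r+6$ of $y$. Do this for one $y$ in each orbit, and extend equivariantly.

Now \emph{link} each $y$ to the members of $\mathcal C(y)$. Also link any two marks within distance $r$ whose geodesics have a common end. These pairs are again found by trying cusp translations. Then repeat the following operation: if a chain of three links joins two marks within distance $r$, link them. There are at most $P$ orbits of such pairs, so the process stops in polynomial time.

We claim that any $y_0,y_0'$ within distance $r$ are now linked. Let $y_0',y_1',\dots,y_s'$ be the consecutive marks from $y_0'$ to the end of its segment at a cusp point $\eta$. Inductively choose $y_{i+1}\in\mathcal C(y_i)$ within $5$ of $y_{i+1}'$. (If $s=0$, use the other end of the segment.) The mark $y_s$ is so high that its geodesic also ends at $\eta$. So $y_s$ and $y_s'$ are linked. Using the chains $y_i,\,y_{i+1},\,y_{i+1}',\,y_i'$, descending induction shows that $y_i$ and $y_i'$ are linked for all $i$. $\Box$

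\medskip
For each mark $y$, choose three marks within distance $200$ that span with $y$ a simplex of volume at least $c$. This is possible by density. The Gram--Schmidt process gives a frame $\phi_y$ at $y$. Make these choices equivariantly.

Join the marks at distance at most $30$ to form a graph. For each of its edges, the distances between marks determine the bounded isometry
\[
A_{yy'}=\phi_y^{-1}\phi_{y'}
\]
to within any $1/P$. Orient the frames consistently along a spanning tree of the quotient graph, so that $A_{yy'}\in G$. The overall orientation is fixed by a meridian and a longitude.

Now regard the $\Gamma$-invariant family $A=(A_{yy'})$ as unknown, and impose two kinds of equations. First, the product around every loop with at most $C_0$ edges is $1$, for a large universal $C_0$. Second, the square of the trace of $A_{y,\mu y}$ is $4$, for one topmost mark $y$ in each cusp. In local coordinates on $G$, write this system as $\mathcal F(A)=0$. Its size and its first two derivatives are bounded by $P$. Changing the frames moves the true solution through a manifold $\mathcal O$ of solutions.

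\st{Lemma 6.3.} \emph{Within distance $1/P$ of the true solution, $\operatorname{dist}(A,\mathcal O)\le P|\mathcal F(A)|$.}

\st{Proof.} By Taylor's formula at the nearest point of $\mathcal O$, it suffices to prove the linearized statement. Let $\mathcal E$ be the flat bundle of Killing fields, with its usual metric. A variation of $A$ is an $\mathcal E$-valued $1$-cochain $z$ on the graph. The tangent space to $\mathcal O$ consists of the coboundaries. Suppose that $z$ satisfies the linearized equations up to an error $\epsilon$.

Take an equivariant partition of unity $\chi_y$ on $\HH_h$, subordinate to the balls of radius $10$ about the marks. Put $\alpha=\sum\chi_y\,d\chi_{y'}\,z(y,y')$. The loop equations give $|d\alpha|\le P\epsilon$. Near a mark $y$, they also give
\begin{equation}\label{whitney}
\alpha=d\Big(\sum_{y'}\chi_{y'}z(y,y')\Big)+O(P\epsilon).
\end{equation}

Consider a collar of a boundary torus, with horizontal coordinate $\zeta\in\mathbb C$. Identify Killing fields with quadratic polynomials in $w$, and write
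\[
\alpha=\alpha_0+\alpha_1(w-\zeta)+\alpha_2(w-\zeta)^2 .
\]
The three scalar forms
\[
d\alpha_2,\qquad d\alpha_1-2\,d\zeta\wedge\alpha_2,\qquad d\alpha_0-d\zeta\wedge\alpha_1
\]
are then $O(P\epsilon)$. The torus has diameter at most $P$ and systole at least $1/P$. Apply its Hodge decomposition to $\alpha_2$, $\alpha_1$ and $\alpha_0$ in turn. Up to an exact $\mathcal E$-valued form and an error $O(P\epsilon)$, all three are constant horizontal forms, and $\alpha_2,\alpha_1$ are multiples of $d\zeta$.

The trace equation now gives $\alpha_2=O(P\epsilon)$. The term $(w-\zeta)\,d\zeta$ is exact. The remaining constant form $\alpha_0$ is closed, and it is bounded on the entire cusp. So after cutting off the exact form and the error, $\alpha$ extends to an $L^2$ form on $M$ whose differential is compactly supported and $O(P\epsilon)$.

The Matsushima--Murakami inequality states that
\[
\|\omega\|^2\le C(\|d\omega\|^2+\|d^*\omega\|^2)
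\]
for $L^2$ $\mathcal E$-valued $1$-forms on a complete hyperbolic $3$-manifold (\cite{MM}; see \cite[Section 1]{HK}). It follows that $\alpha$ is exact up to a coclosed form of $L^2$ norm at most $P\epsilon$. By elliptic estimates, that form is $O(P\epsilon)$ pointwise on $\HH_h$.

The ends of each edge of the graph are joined by a path of bounded length in $\HH_h$. Integrate \eqref{whitney} along these paths, and use the loop equations. This shows that $z$ is within $P\epsilon$ of a coboundary. $\Box$

\st{Proof of Theorem 2.5.} Lemmas 6.1 and 6.2 give the system $\mathcal F$, together with a point $A$ within any prescribed $1/P$ of the true solution. We refine it by the regularized Newton iteration of \cite{YF}. Replace $A$ by $A+z$, where $z$ minimizes
\[
|\mathcal F(A)+\mathcal F'(A)z|^2+|\mathcal F(A)|^2|z|^2 .
\]
This is a linear problem. Compare $z$ with the vector from $A$ to the nearest point of $\mathcal O$. Lemma 6.3 gives
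\[
|z|\le P|\mathcal F(A)|,\qquad|\mathcal F(A+z)|\le P|\mathcal F(A)|^2 .
\]
So the iteration converges quadratically to a point of $\mathcal O$. With rounding at each step, any polynomial number of digits is reached in polynomial time.

The holonomy of a Wirtinger generator is a product of the $A_{yy'}$ along a path with at most $P$ edges. Such a path runs along marked segments and passes between them high in the cusps. The vertices of the two polyhedra are the fixed points of the corresponding meridians. All these matrices have size at most $e^P$, and Shimizu's lemma separates distinct vertices by at least $e^{-P}$. So only $P$ digits are lost in computing the vertices, and then the labels, which are traces, cross-ratios or simple rational functions of these.

Finally, triangulate the faces and cone each polyhedron from one of its vertices. This gives an ideal fundamental cycle with $O(n)$ simplices. The volume of $M$ is the sum of their signed volumes, where a simplex with a repeated vertex contributes $0$. Each term is a value of the Bloch--Wigner dilogarithm, which is H\"older continuous and computable in polynomial time. $\Box$

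\st{Remark 6.4.} We have not estimated the exponents, and the algorithm is not meant to compete with SnapPea in practice. The theorem does show that, unless $\mathrm{NP}\subseteq\mathrm{BQP}$, computing the volume of an alternating link is not NP-hard. By contrast, computing its Jones polynomial is $\#$P-hard \cite{JVW}.

\medskip
We do not know whether there is a classical polynomial time algorithm. The proof shows that it would be enough to approximate intercusp distances classically to within $n^{-C}$.

\end{document}
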